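\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bt}{\beta}
\newcommand{\ep}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\lmb}{\lambda}
\newcommand{\shc}{\mathop{\rm shc}\nolimits}
\newcommand{\E}{{\sf E}}

\begin{document}

\begin{center}
{\Large\bf Order of Phase Transition in Ferromagnets with Mesoscopic and Microscopic Fluctuations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf keywords:} mesoscopic fluctuations, heterophase ferromagnets, tricritical point, rigorous results

\begin{abstract}
The spin one half Heisenberg ferromagnet with mesoscopic paramagnetic fluctuations is treated without decoupling the spin correlations. The random--phase approximation predicts that magnons make its transition of first order for every admissible crystal field. We find the exact upper boundary of the first--order region and prove that this prediction is true for some ferromagnets and false for others. Ferromagnets of both kinds, with summable exchange, exist arbitrarily close to the nearest--neighbour model on each cubic lattice, and their magnon factors are arbitrarily close to that of this model. A weak magnon dispersion is proved to narrow the first--order region, and the shift of the tricritical point is calculated.
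\end{abstract}

\section{Introduction}

A continuous magnetic transition can become discontinuous if the exchange interaction depends on a variable that adjusts itself to the state of the spins. The best known example is the volume of a compressible magnet, where the outcome is governed by the specific heat of the rigid system [1--4]. Another such variable is the weight of the ferromagnetic phase in a sample containing mesoscopic paramagnetic regions [5]. This {\it mesophase} ferromagnet is characterized by the ratio $u$ of a crystal--field parameter to the exchange energy.

In the mean--field theory, its transition is of first order for $0<u<3/2$ [5,6]. An Ising chain with an added infinite--range interaction has been solved too [7,8]. Magnons were included by Yukalov [9] in the random--phase approximation. He found a first--order transition for all $u$ allowed by stability, whenever the magnon factor $m$, defined below, exceeds one. This is still the conclusion given in the recent review [10]. Since $m>1$ for any magnons with dispersion, it would apply to practically all ferromagnets. But it rests on a decoupling that is uncontrolled in the critical region.

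The purpose of this paper is to treat the same question exactly. We first express the boundary $u_c$ of the first--order region through the pressure of the pure ferromagnet. This is a sharp, global form of the idea of Refs.~[1--4]. It shows which term produces the random--phase result, and it gives $u_c<3/2$ for weakly dispersive magnons. Our main result, in Section 7, is that {\it arbitrarily small changes of the nearest--neighbour exchange on a cubic lattice yield both $u_c=\infty$ and $u_c<\infty$}. Thus the unlimited extension of the first--order region does occur in isotropic spin one half ferromagnets, but it is not determined by $m$.

The construction uses hierarchical interactions, introduced by Dyson [11] and studied for classical vector spins by Bleher and Major [12]. It also uses the quartic limit law of critical mean--field blocks [13,14] and the decomposition in total spin [15,16]. That critical fluctuations can make the specific heat of a three--component field diverge was found by Larkin and Khmelnitskii [17]. It was proved for the classical weakly coupled $|\vp|^4$ model in four dimensions by Bauerschmidt, Brydges and Slade [18]. We realize this mechanism with quantum spins on a three--dimensional lattice, by an argument independent of Ref.~[18].

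\section{Mesophase Ferromagnet}

The model [5,9] is defined, for spin one half and zero field, by
\be
H_{eff}=H_1\oplus H_2\;,\qquad
H_\nu=w_\nu^2\Big(\frac12NU-\sum_{i\ne j}J_{ij}\,\vec S_{i\nu}\cdot\vec S_{j\nu}\Big)\;,
\ee
with $J_{ij}=J_{ji}\ge0$. The probabilities $w_1=w$ and $w_2=1-w$ of the ferromagnetic and paramagnetic phases give the absolute minimum of the free energy $f$ on $0\le w\le1$. Put
$$
J=\lim_{N\to\infty}\frac1N\sum_{i\ne j}J_{ij}\;,\qquad u=\frac UJ\;,\qquad t=\frac TJ\;.
$$

The pure ferromagnet has the pressure
\be
p(K,h)=\lim_{N\to\infty}\frac1N\ln{\rm Tr}\exp\Big(\frac KJ\sum_{i\ne j}J_{ij}\vec S_i\cdot\vec S_j+h\sum_iS_i^z\Big)\;.
\ee
The function $p(K)=p(K,0)$ is convex. Its left derivative $e(K)$, the magnetic energy in units of $J$, lies between $0$ and $1/4$. The spontaneous average spin and the critical coupling are
\be\label{C}
C(K)=\inf_{h>0}\frac{p(K,h)-p(K)}h\;,\qquad K_c=\inf\{K:\,C(K)>0\}\;.
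\ee
Being an infimum of continuous functions, $C$ is upper semicontinuous. When speaking of a transition, we suppose that $0<K_c<\infty$ and write $e_c=e(K_c)$. We call $u$ {\it admissible} if
\be\label{adm}
u>2e_c\;.
\ee
This is the stability condition of Ref.~[9] at the critical point. The magnon factor is
\be\label{m}
m=J\int\frac{dn(\omega)}\omega\;,
\ee
where $n$ is the limiting eigenvalue distribution of the one--magnon matrix $\delta_{ij}\sum_lJ_{il}-J_{ij}$. With translational invariance, $\omega=J-J(\vec k)$, and (\ref{m}) is the factor of Ref.~[9].

Introduce $x=w/\sqrt t$, $y=1/(2\sqrt t)$ and $P(x)=p(x^2)$. The ferromagnetic replica is a pure ferromagnet with coupling $K=x^2$, and
\be\label{Phi}
\frac fJ=\frac u4+t\min_{0\le x\le2y}\Phi(x,y)\;,\qquad
\Phi=u(x-y)^2-P(x)-P_2(2y-x)\;,
\ee
where $P_2$ is the pressure of the paramagnetic replica.

In Ref.~[9] the paramagnetic replica has zero magnetic energy, so that $P_2$ is constant. We adopt this unless stated otherwise. Then $\Phi$ decreases on $[0,y]$, and all minimizers obey $y\le x\le2y$.

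We also treat a {\it correlated paramagnet}, whose trace is restricted only by $\sum_iS_i^z=0$. For even $N$, each multiplet contains one such state. The restriction therefore changes the trace by a factor of at most $N+1$, and $P_2=P$. Now $\Phi$ is symmetric about $x=y$, and we again take $x\ge y$.

Let $x_c=\sqrt{K_c}$. The transition is of {\it first order} if, at some temperature, there are two minimizers $x_-<x_c<x_+$. It is {\it continuous} if $x_c$ is the only minimizer at some temperature, all minimizers being smaller above this temperature and larger below it.

\section{Exact Criterion}

For $x=\sqrt K\ne x_c$, define
\be\label{R}
R(x)=\frac{P(x)-P(x_c)-2x_ce_c(x-x_c)}{(x-x_c)^2}
=e_c+\frac{p(K)-p(K_c)-e_c(K-K_c)}{(\sqrt K-\sqrt{K_c})^2}\;,
\ee
\be\label{uc}
u_c=\sup_{x\ge0,\;x\ne x_c}R(x)\;.
\ee
Since $p(K)\le\ln2+K/4$, the function $R$ is bounded outside any neighbourhood of $x_c$. The last numerator in (\ref{R}) is nonnegative. Adding its values at $K_c\pm\Delta$, we get
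\be\label{crit}
u_c<\infty\quad\Longleftrightarrow\quad
\limsup_{\Delta\to0}\frac{p(K_c+\Delta)+p(K_c-\Delta)-2p(K_c)}{\Delta^2}<\infty\;.
\ee
If $e$ is continuous and piecewise smooth, $R(x)$ is a weighted mean, between $x_c$ and $x$, of
\be\label{Om}
\Omega\equiv\frac12P''=e+2K\frac{de}{dK}\;.
\ee

The minimizers of $\Phi$ do not decrease with $y$. Indeed, let $x>x'$ be minimizers at $y<y'$, respectively. Both points are allowed in both problems. Adding the two minimum conditions gives $(x-x')(y'-y)\le0$, a contradiction.

Let $u$ be admissible, and suppose that $x_c$ is a minimizer. It cannot be the end point $2y$, since the left derivative of $\Phi$ there would be $x_c(u-2e_c)>0$. At an interior minimizer, the convex function $P$ is touched from above by a parabola, and so is differentiable. Stationarity then gives $y=y_c\equiv x_c(1-e_c/u)$. For this value,
\be\label{id}
\Phi(x,y_c)-\Phi(x_c,y_c)=[u-R(x)](x-x_c)^2\;.
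\ee
Thus $x_c$ is a minimizer if and only if $y=y_c$ and $R\le u$ on $[0,2y_c]$. For $u\ge1/2$, this interval can be replaced by $[0,\infty)$, because $\partial_x\Phi>ux-x/2\ge0$ for $x>2y$.

If $u>u_c$, then $x_c$ is the only minimizer at $y_c$, and by monotonicity the transition is continuous. The slope $-2u(x-y)$ of $\min\Phi$ has no jump there, so there is no latent heat.

If $1/2\le u<u_c$, or if $u_c=\infty$, then $x_c$ is never a minimizer. The sets of $y>0$ having a minimizer below $x_c$, and above $x_c$, are closed and nonempty, and they cover the half--line. Hence they have a common point $y_0$, with minimizers $x_-<x_c<x_+$. Use $x_+$ as a trial point for $y>y_0$, and $x_-$ for $y$ slightly below $y_0$. This shows that the slope of $\min\Phi$ drops by at least $2u(x_+-x_-)$. By (\ref{Phi}), the latent heat per site is at least $U(w_+-w_-)/2$.

We have $y_0\le x_-<x_c$, $x_+\le2y_0$ and $2u(x_+-y_0)\le x_+/2$. So the coupling $K_+=x_+^2$ reached in the jump satisfies
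\be\label{land}
K_c<K_+<4K_c\;,\qquad K_+<K_c\Big(1-\frac1{4u}\Big)^{-2}\quad\Big(u\ge\frac12\Big)\;.
\ee

Consider now the correlated paramagnet. If $x_c$ minimizes $\Phi$, it still does so after $P_2(2y-x)$ is replaced by its supporting line at $x=x_c$. This line is horizontal when $x_c=2y$. The above argument again gives $R\le u$ near $x_c$. Therefore $u_c=\infty$ again implies a first--order transition. If $u_c<\infty$, the inequality $\Phi(x,y)\le\Phi(y,y)$ for a minimizer yields
$$
u(x-y)^2\le P(x)+P(2y-x)-2P(y)\le2u_c\left[(x-y)^2+(y-x_c)^2\right]\;.
$$
For $u>4u_c$, this gives $|x-y|\le\theta|y-x_c|$ with a constant $\theta<1$, and the transition is continuous. We have obtained the following.

\medskip
\noindent{\bf Result 1.} {\it Let $u$ be admissible. For $u>u_c$, the transition is continuous, with $w_c=u/[2(u-e_c)]$ and $t_c=w_c^2/K_c$. For $1/2\le u<u_c$, it is of first order, with nonzero latent heat. If $u_c=\infty$, the latter holds for all admissible $u$. With a correlated paramagnet, the transition is of first order for all admissible $u$ if $u_c=\infty$, and is continuous for $u>4u_c$ otherwise.}

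\section{Random--Phase Approximation}

Let us see how the conclusion of Ref.~[9] fits this criterion. Only this section involves an approximation, and the later proofs do not use it.

Write $\gamma=J(\vec k)/J$, denote the Brillouin--zone average by $\langle\ldots\rangle_k$, and put $m_2=\langle(1-\gamma)^2\rangle_k$. Equation (39) of Ref.~[9] reads $2C\langle\coth[KC(1-\gamma)]\rangle_k=1$. It gives $K_c=2m$ and $C^2\simeq3(K-K_c)/(8m^2)$. The transverse part of the energy is
\be
\Theta\equiv C\langle\gamma\coth[KC(1-\gamma)]\rangle_k=\frac12-\frac1K-\frac{m_2K}3C^2+O(C^4)\;,
\ee
which tends to $(m-1)/(2m)$ at $K_c$. The energy used in Ref.~[9], Eq.~(40) there, is identically
\be\label{e1}
e=C^2+\Big(\frac12+C\Big)\Theta\;.
\ee
On the other hand, summing the correlation function (46) of the same paper gives
\be\label{e2}
e=C^2+\Theta\;.
\ee

For $m>1$, the term $C\Theta$ in (\ref{e1}) behaves as $(K-K_c)^{1/2}$. It makes $\Omega$ diverge, and this is why $u_c=\infty$ is found. But this term is odd in $C$, whereas the zero--field energy is invariant under spin reversal. The difficulty of getting a consistent energy in this decoupling is well known [19]. With the even expression (\ref{e2}), the limit of $\Omega$ is finite,
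\be
\Omega(K_c+0)=\frac12+\frac2m-m_2\;.
\ee
The values of $m$ and $m_2$ quoted in Ref.~[9] give $0.65$, $0.81$ and $0.90$ for the simple, body--centered and face--centered cubic lattices. Thus two energy formulas of the same approximation disagree on whether a tricritical point exists.

\section{Weak Magnon Dispersion}

We need the standard formula for an infinite--range interaction. Let an isotropic system with total spin $\vec S$ have the pressure $p_0(h)$, and add $b\vec S^2/N$, with $b>0$, to the exponent of its statistical operator. In a multiplet of spin $j$, the traces of $\exp(b\vec S^2/N+hS^z)$ and of $\exp(b(S^z)^2/N+hS^z)$ both lie between $\exp(bj^2/N+|h|j)$ and $(N+1)e^{b/2}$ times this number. Hence $\vec S^2$ can be replaced by $(S^z)^2$. A Gaussian transformation and the Laplace method give the new pressure
\be\label{mf}
\max_\vp\Big[p_0(\vp)-\frac{(\vp-h)^2}{4b}\Big]\;.
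\ee

Take any of the three cubic lattices, with coordination number $z$, and let
\be\label{Jl}
\frac{J_{ij}}J=\frac\lmb z\,\chi_{ij}+\frac{1-\lmb}N\;,
\ee
where $\chi_{ij}$ is one for nearest neighbours and zero otherwise. This is a Heisenberg analogue of the interaction of Refs.~[7,8]. With $\zeta=\lmb^2/z$, we have $m=1+\zeta+O(\lmb^3)>1$ for small $\lmb>0$.

The pressure $p_0$ of the nearest--neighbour part is analytic in $\kappa=\lmb K$ and $\vp$ near zero, by the convergence of the high--temperature expansion [20]. Put $\tau=\tanh(\vp/2)$. For free spins, the bond operator $2\vec S_i\cdot\vec S_j$, which commutes with $S^z$, has mean $\tau^2/2$ and variance $(3-2\tau^2-\tau^4)/4$. Two bonds with a common site have covariance $(\tau^2-\tau^4)/4$. Therefore
$$
p_0=\ln\Big(2\cosh\frac\vp2\Big)+\frac{\kappa\tau^2}4+\frac{\kappa^2}{16z}\left[3-2\tau^2-\tau^4+2(z-1)(\tau^2-\tau^4)\right]+O(\kappa^3)\;.
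$$
By (\ref{mf}), $p(K)=\max_\mu F$, where $F=\inf_\vp(p_0-\vp\mu/2)+(1-\lmb)K\mu^2/4$, and $|\mu|=2C$ at the maximum. The shift of $\vp$ in this Legendre transform contributes $-\kappa^2(\mu^2-\mu^4)/8$ in second order. So
\be\label{F}
F=s_0(\mu)+\frac{K\mu^2}4+\frac{\zeta K^2}{16}(3-4\mu^2+\mu^4)+O(\lmb^3)\;,
\ee
where $s_0=\ln2-\mu^2/2-\mu^4/12-\ldots$ is the entropy of a free spin.

For bounded $K$, the function $F$ differs from its value at $\lmb=0$ by $O(\lmb)$, uniformly in $|\mu|\le1$. Hence, for $K\le2+\delta$ with small $\delta$ and $\lmb$, its maximum lies at small $\mu$. There $F$ is analytic and strictly concave in $\mu^2$. Write $F=F_0+F_1\mu^2-F_2\mu^4+\ldots$ The critical point is the zero of $F_1$. At this point $e$ is continuous, while $de/dK$ jumps by
$$
\frac{(dF_1/dK)^2}{2F_2}=\frac38(1-5\zeta)+O(\lmb^3)\;.
$$
Adding the contribution of $F_0$, we find, up to $O(\lmb^3)$,
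\be\label{loc}
K_c=2+4\zeta\;,\quad e_c=\frac34\zeta\;,\quad \frac{de}{dK}(K_c+0)=\frac38(1-4\zeta)\;,\quad
\Omega(K_c+0)=\frac32-\frac94\zeta\;.
\ee

It remains to show that the last value is the supremum (\ref{uc}). At $\lmb=0$ and $K>2$, putting $\xi=\mu^2$, one has $e=\xi/4$ and $K=2\sum_{k\ge0}\xi^k/(2k+1)$. Hence
$$
\Big(\frac32-\Omega\Big)\frac{dK}{d\xi}=\sum_{k\ge1}\left[\frac{3(k+1)}{2k+3}-\frac{k+2}{2(2k+1)}\right]\xi^k\;.
$$
All the coefficients are positive. Thus $\Omega<3/2$ for $K>2$, and $\Omega$ has a negative slope at $K=2+0$.

By analyticity, for small $\lmb$, $\Omega$ still decreases on an interval of fixed length to the right of $x_c$. On it, $R\le\Omega(K_c+0)$. To the left of $x_c$, (\ref{F}) gives $R=O(\lmb^2)$. Beyond that interval, $R$ differs uniformly by $O(\lmb)$ from its value at $\lmb=0$, since $P$ changes by $O(\lmb x^2)$. The latter value is below $3/2$ and tends to $1/4$ at infinity, so it stays away from $3/2$. This completes the argument.

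\medskip
\noindent{\bf Result 2.} {\it For the exchange (\ref{Jl}) with small $\lmb>0$, one has $m>1$, but the first--order region ends at the tricritical point}
\be
u_c=\frac32-\frac{9\lmb^2}{4z}+O(\lmb^3)<\frac32\;.
\ee

\section{Block Recursion}

We now prepare the construction of summable interactions. In this section and the next, pressures are written as functions of the inverse temperature $\bt=K/J$ of the pure system.

A {\it block} is a set of $V$ spins with nonnegative exchange integrals. Let $Z(\bt,h)$ be its partition function, and
$$
\psi(\bt,h)=\ln\frac{Z(\bt,h)}{Z(\bt,0)}=\frac{A(\bt)}2h^2-\frac{B(\bt)}{24}h^4+\ldots
$$
The Lee--Yang theorem for spin one half Heisenberg ferromagnets [21,22] states that all zeros of $Z$ in $h$ are purely imaginary. As $Z$ is even and of exponential type, $\psi=\sum_k\ln(1+h^2/h_k^2)$ with real $h_k$. Consequently, $A,B>0$, the function $\psi$ is strictly concave in $h^2$, and
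\be\label{LY}
Ah-\frac B6h^3\le\partial_h\psi\le Ah\qquad(h\ge0)\;.
\ee

The {\it completion} of a block, with strength $\eta$, consists of infinitely many copies of it, with $\eta/N$ added to all exchange integrals. By (\ref{mf}), its pressure is
\be\label{comp}
\bar p(\bt,h)=\max_\vp\Big[\frac1V\ln Z(\bt,\vp)-\frac{(\vp-h)^2}{4\bt\eta}\Big]\;.
\ee
At $h=0$, concavity in $\vp^2$ gives a unique maximizer $\bar\vp\ge0$. The spontaneous spin is $\bar C=\bar\vp/(2\bt\eta)$. It is positive exactly when
\be
g(\bt)\equiv2\bt\eta A(\bt)/V>1\;.
\ee
More generally, for any $C_0>0$,
\be\label{test}
\bar C>C_0\quad\Longleftrightarrow\quad\partial_h\psi(\bt,2\bt\eta C_0)>VC_0\;.
\ee

Fix a finite $\bt_+>1$. We call the pair formed by a block and $\eta$ {\it regular} if $g<1$ on $[0,1)$, $g>1$ on $(1,\bt_+]$, and $\sigma\equiv g'(1)>0$. For a regular pair, $\bar p(\bt,0)$ equals the convex analytic function $V^{-1}\ln Z(\bt,0)$ when $\bt\le1$. For $\bt>1$, expanding (\ref{comp}) gives the additional term
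\be\label{D}
\frac D2(\bt-1)^2+O\left((\bt-1)^3\right)\;,\qquad D=\frac{3\sigma^2A(1)^2}{VB(1)}\;.
\ee
So $D$ is the jump of the specific heat. We also use the finite quantity
\be
G=\sup_{0<\Delta\le1}\frac{\bar p(1+\Delta,0)+\bar p(1-\Delta,0)-2\bar p(1,0)}{\Delta^2}\;.
\ee

Form a new block from $\ell$ copies of the old one, adding $\ep/(\ell V)$ to the exchange integral of every pair of its spins. New quantities carry an asterisk. Thus $V_*=\ell V$, and we define $\eta_*$ by $g_*(1)=1$. Then $g_*=\bt A_*(\bt)/A_*(1)$.

Put $v=2\bt\ep/V$. A multiplet of spin $j$ has the character $\sinh[(j+\frac12)h]/\sinh(h/2)$. The added interaction multiplies its weight by $\exp[v(j+\frac12)^2/(2\ell)]$, up to a factor independent of $j$. On the numerator of the character, this multiplication is a Gaussian convolution. Hence, exactly,
\be\label{Z}
Z_*(\bt,h)=e^{-3\bt\ep/4-v/(8\ell)}\sqrt{\frac\ell{2\pi v}}\int_{-\infty}^\infty
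\frac{\sinh(\vp/2)}{\sinh(h/2)}\,e^{-\ell(\vp-h)^2/(2v)}Z(\bt,\vp)^\ell\,d\vp\;.
\ee
Let $\E$ denote the average over $\vp>0$ with the weight
\be\label{W}
\vp\sinh(\vp/2)\,e^{-\ell W}\;,\qquad W=\frac{\vp^2}{2v}-\psi(\bt,\vp)\;.
\ee
With $\shc h=h^{-1}\sinh h$, equation (\ref{Z}) yields
\be\label{psi}
\psi_*=\ln\E\shc\frac{\ell\vp h}v-\frac{\ell h^2}{2v}-\ln\shc\frac h2\;,
\ee
\be\label{AB}
A_*=\frac{\ell^2}{3v^2}\E\vp^2-\frac\ell v-\frac1{12}\;,\qquad
B_*=\frac{\ell^4}{v^4}\left[\frac{(\E\vp^2)^2}3-\frac{\E\vp^4}5\right]-\frac1{120}\;.
\ee

By (\ref{LY}), $A\vp^2/2-\psi$ increases with $\vp$. If $vA<1$, replacing $\psi$ by $A\vp^2/2$ in (\ref{W}) therefore increases $\E\vp^2$. The Gaussian integrals then give $\E\vp^2\le3d+d^2/4$, with $d=v/[\ell(1-vA)]$. Thus
\be\label{gauss}
A_*\le\frac{\ell A}{1-vA}+\frac1{12(1-vA)^2}\qquad(vA<1)\;.
\ee

We fix a regular pair and study the limit $\ell\to\infty$ for two choices of $\ep$. Below, $c$ and $c'$ are positive constants that may change from line to line. They do not depend on $\ell$, on $\bt\le\bt_+$, or on the number $\Lambda$ introduced later.

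\medskip
{\it Critical blocks.} Fix $a>0$, and set
$$
Q=A(1)\sqrt{\frac{6\ell}{B(1)}}\;,\quad\ep=\eta\Big(1-\frac aQ\Big)\;,\quad
\bt=1+\frac s{\sigma Q}\;,\quad\vp=\Big(\frac6{\ell B(1)}\Big)^{1/4}r\;.
$$
For bounded $s$, we have $vA=1+(s-a)/Q+O(Q^{-2})$. Hence, locally uniformly in $s$ and $r$,
$$
\ell W\to\frac{a-s}2r^2+\frac{r^4}4\;,\qquad\ell\,\partial_sW\to-\frac{r^2}2\;.
$$
The function $A\vp^2/2-\psi$ is convex in $\vp^2$ and starts with $B\vp^4/24$. So it is at least $c\min(\vp^4,\vp^2)$. Also, $|\partial_\bt W|\le c'\vp^2$. For bounded $s$ and large $\ell$, this gives
$$
\ell W\ge c\min(r^4,\sqrt\ell\,r^2)-c'r^2\;,\qquad|\ell\,\partial_sW|\le c'r^2\;,\qquad\shc(\vp/2)\le e^{r^2}\;.
$$
Dominated convergence therefore applies to the moments of $r$ and to their first $s$--derivatives.

Let $I_k(a)$ be the mean of $r^{2k}$ with the weight $r^2\exp(-ar^2/2-r^4/4)$ on $r>0$. From (\ref{AB}), at $\bt=1$,
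\be\label{lim1}
\frac{A_*}{\ell AQ}\to\frac{I_1}3\;,\qquad\frac{B_*}{(\ell AQ)^2}\to\frac{I_1^2}3-\frac{I_2}5\;,\qquad Q\eta_*\to\frac{3\eta}{I_1}\;.
\ee
Moreover, $g_*\to I_1(a-s)/I_1(a)$, together with the $s$--derivative, uniformly for bounded $s$. This limit has a positive derivative, since $-2\,dI_1/da=I_2-I_1^2>0$. In particular,
\be\label{lim2}
\frac{\sigma_*}{\sigma Q}\to\frac{I_2-I_1^2}{2I_1}>0\;.
\ee
So $g_*-1$ has the sign of $s$ on any fixed interval $|s|\le\Lambda$, once $\ell$ is large.

Outside this interval, we use $|g-1|\ge c|\bt-1|$, which follows from regularity. For $s\le-\Lambda$, we have $1-vA\ge c\Lambda/Q$. Then (\ref{gauss}) and (\ref{lim1}) give $g_*\le c'/\Lambda+o(1)$.

For $s\ge\Lambda$ with $\Lambda$ large, we have $vA-1\ge c\Lambda/Q$. By (\ref{LY}), $W$ decreases on an interval $[0,\vp_1]$ with $\vp_1^2=c\Lambda/Q$. The weight (\ref{W}) increases there, so that $\E\vp^2\ge\vp_1^2/3$. Now (\ref{AB}) gives $g_*\ge c\Lambda-o(1)$. Choosing first $\Lambda$ and then $\ell$ large, we see that the new pair is regular.

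Substituting (\ref{lim1}) and (\ref{lim2}) into (\ref{D}), we find
\be
\frac{D_*}D\to\vartheta\equiv\frac{5(I_2-I_1^2)^2}{2(5I_1^2-3I_2)}\;,
\ee
which depends only on $a$. For the ratios $q_k=I_k/I_{k-1}$, integration by parts gives $q_k=(2k+1)/(a+q_{k+1})$. Hence $5q_1-3q_2=q_1q_2(q_3-q_2)$, and
$$
aq_k=(2k+1)\left[1-(2k+3)a^{-2}+O(a^{-4})\right]\qquad(a\to\infty)\;.
$$
It follows that
\be\label{theta}
\vartheta=\frac{5(q_2-q_1)^2}{2q_2(q_3-q_2)}=\frac{(1-10a^{-2})^2}{(1-7a^{-2})(1-14a^{-2})}+O(a^{-4})=1+\frac1{a^2}+O(a^{-4})\;.
\ee
We fix $a$, once and for all, so large that $\vartheta>1$.

It remains to check that magnetization is not lost. Let $\bt$ tend, as $\ell\to\infty$, to a point of $(1,\bt_+]$, and take $0<C_0<\bar C$ at that point. By the Laplace method, the distribution (\ref{W}) concentrates at $\bar\vp$, and $\bar\vp/v\to V\bar C$. Put $h=2\bt\eta_*C_0$, which is of order $\ell^{-1/2}$. The last two terms of (\ref{psi}) are then bounded, while the first is at least $[1-o(1)]V_*\bar Ch\to\infty$. By convexity, $\partial_h\psi_*\ge\psi_*/h>V_*C_0$ for large $\ell$. Hence $\bar C_*>C_0$, by (\ref{test}).

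\medskip
{\it Subcritical blocks.} Now set $\ep=\eta/2$, so that $vA=g/2$. For $(\bt,h)$ near $(1,0)$, the exponent in (\ref{Z}) has a unique nondegenerate maximum, at $\vp=h/(1-vA)+O(h^3)$. The Laplace expansion is then uniform and can be differentiated in $\bt$ and $h$. Its amplitude, before division by $\sinh(h/2)$, is odd in $h$. After this division it converges smoothly to a positive function.

Thus $V_*^{-1}\ln Z_*$ converges near $(1,0)$, with all derivatives, to the pressure of the completion with strength $\eta/2$. In particular,
$$
\frac{A_*}\ell\to\frac A{1-g/2}\;,\qquad\frac{B_*}\ell\to\frac B{(1-g/2)^4}\;,\qquad\eta_*\to\frac\eta2\;,\qquad g_*\to\frac g{2-g}\;.
$$
This gives $\sigma_*>0$ and the required sign of $g_*-1$ in a fixed neighbourhood of $\bt=1$. For smaller $\bt$, (\ref{gauss}) gives $g_*\le g/(2-g)+o(1)<1$.

Two successive maximizations (\ref{mf}) amount to one, with the strengths added. Hence the limit of problem (\ref{comp}) for the new pair, at $h=0$, has the unique nonnegative maximizer $\bar\vp/2$. So $\bar C_*\to\bar C$ uniformly on compact subsets of $(1,\bt_+]$, and $g_*>1$ there for large $\ell$. The new pair is again regular.

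The limit of $B_*/V_*$ is positive. The implicit function theorem, in the variable $\vp^2$, therefore shows that $\bar p_*(\bt,0)\to\bar p(\bt,0)$ with two derivatives on fixed closed intervals on each side of $\bt=1$. The first derivatives are continuous at $\bt=1$. On the rest of $[0,2]$, the convergence is uniform. Consequently, $G_*\to G$.

\medskip
For both kinds of blocks, $\ep+\eta_*\to\eta$. The addition of strengths in (\ref{mf}) thus gives $\bar p_*\to\bar p$ in both cases. Let us collect what has been shown.

{\it For large $\ell$, either step turns a regular pair into a regular pair, with $\eta/2\le\ep\le\eta$ and $\eta_*\le2\eta/3$. As $\ell\to\infty$,}
\be\label{sum}
\ep+\eta_*\to\eta\;,\qquad\eta_*V_*\to\infty\;,\qquad\bar p_*\to\bar p\;,\qquad\liminf\bar C_*\ge\bar C\;.
\ee
{\it The third relation is locally uniform in $(\bt,h)$, and the fourth is uniform on compact subsets of $(1,\bt_+]$. For critical blocks, $D_*/D\to\vartheta>1$. For subcritical blocks, $G_*\to G$.}

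\section{Phase Transition}

Let $J_{ij}$ be the nearest--neighbour exchange on one of the cubic lattices, with parameters $J$, $m$ and $K_c$. Here $K_c=\infty$ need not be excluded. Label the sites by ${\mathbb Z}^3$, using primitive vectors. Take a small $\eta>0$ and then a large $L$. Divide the lattice into cubes of $V_0=L^3$ sites, and remove the bonds between different cubes. One cube is our initial block.

The analytic function $\bt A(\bt)$ vanishes at zero. It tends to infinity with $\bt$, since the ground multiplet has maximal spin. Choose $\eta_0\in[\eta,2\eta]$ so that $V_0/(2\eta_0)$ is not one of its countably many critical values. At the first root $\bt_0$ of $g=1$, we then have $g'>0$.

If the original ferromagnet has $C>0$ at some $\bt_1$, then (\ref{LY}) gives $\liminf_{L\to\infty}A(\bt_1)/V_0\ge2C/h$ for every $h>0$. So $A(\bt_1)/V_0\to\infty$, and $\bt_0<\bt_1$ for large $L$. When $K_c<\infty$, we take $\bt_1J$ close to $K_c$. Finally, choose the unit of energy so that $\bt_0=1$. The initial pair is regular, with some $\bt_+>1$.

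Iterate the recursion, using either only critical blocks (sign $+$) or only subcritical blocks (sign $-$). The numbers $\ell_n$ are cubes of large odd integers, and the blocks are nested cubes exhausting the lattice. This defines
\be\label{Jpm}
J_{ij}^\pm=J_{ij}\,\chi^{(0)}_{ij}+\sum_{n\ge1}\frac{\ep_n}{V_n}\,\chi^{(n)}_{ij}>0\;,
\ee
where $\chi_{ij}^{(n)}$ is one if $i$ and $j$ lie in the same block of level $n$, and zero otherwise.

By (\ref{sum}), the $\ell_n$ can be chosen successively so that
\be\label{c1}
\sum_{n\ge0}|\ep_{n+1}+\eta_{n+1}-\eta_n|\le\eta_0\;,\qquad\eta_{n+1}V_{n+1}\ge2\eta_nV_n\;,
\ee
\be\label{c2}
\bar C_{n+1}\ge(1-2^{-n-1})\bar C_n\qquad\mbox{for}\quad1+2^{-n}(\bt_+-1)\le\bt\le\bt_+\;,
\ee
\be\label{c3}
D_{n+1}\ge\frac{1+\vartheta}2D_n\quad(+)\;,\qquad G_{n+1}\le G_n+2^{-n}\quad(-)\;.
\ee
From (\ref{c1}), $\sum_n\ep_n\le2\eta_0\le4\eta$, so the exchange (\ref{Jpm}) is summable. Its pressure $p$ differs from $V_n^{-1}\ln Z_n$ by at most $\bt\sum_{k>n}\ep_k$. The latter pressure differs from $\bar p_n$ by at most $\bt\eta_n$. Hence $p=\lim\bar p_n$.

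We have one more freedom. After the $n$th pair has been built, we can name any $\delta_n>0$ and ensure that
\be\label{tol}
|p-\bar p_n|\le\delta_n\qquad(0\le\bt\le2,\;|h|\le1)\;.
\ee
It suffices to require $|\bar p_{k+1}-\bar p_k|\le2^{-k-1}\delta_n$ for all $k\ge n$, which imposes finitely many conditions on each step.

We choose $\delta_n$, for $n\ge1$, as follows. Since $\bar C_n=0$ on $[0,1]$, Dini's theorem provides $h_n\in(0,1]$ with
$$
\bar p_n(\bt,h_n)-\bar p_n(\bt,0)\le h_n/n\qquad(0\le\bt\le1)\;.
$$
By (\ref{D}), there is $\Delta_n\in(0,1/n]$ with
\be\label{sd}
\frac13D_n\Delta_n^2\le\bar p_n(1+\Delta_n,0)+\bar p_n(1-\Delta_n,0)-2\bar p_n(1,0)\le\frac{\Delta_n}n\;.
\ee
Set $\delta_n=\min(h_n/n,\Delta_n^2)$.

Consider first the pure ferromagnets (\ref{Jpm}). For $\bt\le1$, (\ref{C}) and (\ref{tol}) give $C\le3/n$ for every $n$, so that $C=0$. Passing to the limit in $\bar p_n(\bt,h)-\bar p_n(\bt,0)\ge h\bar C_n$, and using (\ref{c2}), we see that $C$ is bounded away from zero on compact subsets of $(1,\bt_+]$. Thus the critical point is $\bt=1$. By upper semicontinuity, $C\to0$ as $\bt\to1$. By convexity, (\ref{tol}) and (\ref{sd}), the jump of $\partial_\bt p$ at this point is at most $5/n$ for every $n$, and so is zero.

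For the sign $+$, the second difference of $p$ with step $\Delta_n$, divided by $\Delta_n^2$, is at least $D_n/3-4$. This tends to infinity by (\ref{c3}), and (\ref{crit}) gives $u_c=\infty$. For the sign $-$, the same quotient is at most $G_0+2$ for any step not exceeding one. Hence $u_c<\infty$.

In the case $+$, the magnetization, proportional to $wC$, vanishes above the transition temperature. By (\ref{land}), $K_+/K_c$ lies in $(1,\bt_+)$ for all sufficiently large $u$. The magnetization then jumps to a positive value.

One can also start from a single spin, with $V_0=1$, $A=1/4$ and $\eta_0=2$. Then $g=\bt$, and we may take $\bt_+=4$. By the first bound in (\ref{land}), the magnetization now jumps for every admissible $u$.

It remains to find the magnon factors. Let $\Pi_n$ be the operator of averaging over the blocks of level $n$. The one--magnon matrix of (\ref{Jpm}) is that of the separate cubes plus $\sum_{n\ge1}\ep_n(1-\Pi_n)$. All these terms commute. With $E_n=\sum_{k>n}\ep_k$, we get
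\be
\frac{m^\pm}{J^\pm}=\frac1{V_0}\sum_{\omega\ne0}\frac1{\omega+E_0}+\sum_{n\ge0}\Big(\frac1{V_n}-\frac1{V_{n+1}}\Big)\frac1{E_n}\;,
\ee
where $\omega$ runs over the eigenvalues for one cube. Since $E_n\ge\eta_n/2$, the second sum is at most $4/(\eta V_0)$, by (\ref{c1}), and vanishes as $L\to\infty$. In the first sum, $\eta/2\le E_0\le4\eta$. As $L\to\infty$, its limit points lie between $\int dn/(\omega+4\eta)$ and $\int dn/\omega$, both taken for the original lattice. So they tend to $m/J$ as $\eta\to0$.

Finally, the removed and added bonds have the total strength $O(J/L)+O(\eta)$ per site. Together with Result 1, this proves the main statement.

\medskip
\noindent{\bf Result 3.} {\it Let $J_{ij}$ be the nearest--neighbour exchange on the simple, body--centered or face--centered cubic lattice, and let $\delta>0$. There exist positive summable exchange integrals $J_{ij}^+$ and $J_{ij}^-$, independent of $N$, with finite critical couplings and}
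\be\label{close}
\lim_{N\to\infty}\frac1N\sum_{i\ne j}|J_{ij}^\pm-J_{ij}|<\delta J\;,\qquad|m^\pm-m|<\delta\;,\qquad K_c^\pm\le K_c+\delta\;.
\ee
{\it In both pure ferromagnets, the energy and magnetization are continuous at the critical point. In the presence of mesoscopic fluctuations:}

{\it (a) For $J_{ij}^+$, the transition is of first order, with nonzero latent heat, for every admissible $u$. The magnetization jumps at least for all sufficiently large $u$.}

{\it (b) For $J_{ij}^-$, the transition is continuous for all sufficiently large $u$, with no jump of the phase probability, entropy or magnetization.}

{\it The statements on the order hold for a correlated paramagnet as well. If (\ref{close}) is not required, $J_{ij}^+$ can be chosen so that in (a) the magnetization jumps for every admissible $u$.}

\section{Conclusion}

The upper boundary of the first--order region of a mesophase ferromagnet is given exactly by (\ref{uc}). According to (\ref{crit}), it is infinite precisely when the specific heat of the pure ferromagnet, averaged over shrinking intervals around the critical point, is unbounded.

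Microscopic fluctuations can move this boundary in either direction. A weak magnon dispersion lowers it from $3/2$ by $9(m-1)/4$, to leading order. Critical fluctuations on infinitely many scales, each multiplying the specific--heat jump by nearly the factor (\ref{theta}), send it to infinity. In the second case, the effect predicted in Ref.~[9] is an exact property of the model. Ferromagnets with finite and infinite $u_c$ occur with magnon factors arbitrarily close to each of the cubic--lattice values, so the condition $m>1$ does not decide the order.

The interactions $J_{ij}^\pm$ are limits of periodic ones and are not translationally invariant. They are close to the nearest--neighbour exchange in the mean sense (\ref{close}). For the unperturbed nearest--neighbour model, we have reduced the question to (\ref{crit}), but have not proved which alternative holds. The numerical value $\alpha\approx-0.13$ of the Heisenberg specific--heat index [23] indicates a finite $u_c$, and hence a continuous transition in a strong crystal field.

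\begin{thebibliography}{99}
\bibitem{1} O.K. Rice, J. Chem. Phys. 22 (1954) 1535.
\bibitem{2} C. Domb, J. Chem. Phys. 25 (1956) 783.
\bibitem{3} C.P. Bean, D.S. Rodbell, Phys. Rev. 126 (1962) 104.
\bibitem{4} A.I. Larkin, S.A. Pikin, Sov. Phys. JETP 29 (1969) 891.
\bibitem{5} V.I. Yukalov, Phys. Rep. 208 (1991) 395.
\bibitem{6} A.S. Shumovsky, V.I. Yukalov, Physica A 110 (1982) 518.
\bibitem{7} V.B. Kislinsky, V.I. Yukalov, J. Phys. A 21 (1988) 227.
\bibitem{8} V.I. Yukalov, Stabilizing role of mesoscopic fluctuations in spin systems, arXiv:cond-mat/9901199.
\bibitem{9} V.I. Yukalov, Interplay between mesoscopic and microscopic fluctuations in ferromagnets, arXiv:cond-mat/9901213.
\bibitem{10} V.I. Yukalov, E.P. Yukalova, Mesoscopic fluctuations in statistical systems, arXiv:2601.15782.
\bibitem{11} F.J. Dyson, Commun. Math. Phys. 12 (1969) 91.
\bibitem{12} P. Bleher, P. Major, A Thouless--like effect in the Dyson hierarchical model with continuous symmetry, arXiv:math-ph/0201014.
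\bibitem{13} B. Simon, R.B. Griffiths, Commun. Math. Phys. 33 (1973) 145.
\bibitem{14} F. Dunlop, C.M. Newman, Commun. Math. Phys. 44 (1975) 223.
\bibitem{15} B. T\'oth, J. Stat. Phys. 61 (1990) 749.
\bibitem{16} O. Penrose, J. Stat. Phys. 63 (1991) 761.
\bibitem{17} A.I. Larkin, D.E. Khmelnitskii, Sov. Phys. JETP 29 (1969) 1123.
\bibitem{18} R. Bauerschmidt, D.C. Brydges, G. Slade, J. Stat. Phys. 157 (2014) 692.
\bibitem{19} G.V. Vasyutinskii, A.A. Kazakov, Theor. Math. Phys. 95 (1993) 450.
\bibitem{20} Y.M. Park, J. Stat. Phys. 27 (1982) 553.
\bibitem{21} T. Asano, J. Phys. Soc. Japan 29 (1970) 350.
\bibitem{22} M. Suzuki, M.E. Fisher, J. Math. Phys. 12 (1971) 235.
\bibitem{23} M. Campostrini, M. Hasenbusch, A. Pelissetto, P. Rossi, E. Vicari, Phys. Rev. B 65 (2002) 144520.
\end{thebibliography}

\end{document}
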